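\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ler}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pol}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\title{\textsf{On the wave kinetic equation for large solutions\\ to the Magnetohydrodynamic equations}}
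\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textsc{Abstract.} This article has two goals. The first is to construct strong solutions of the three-dimensional magnetohydrodynamic system around a uniform magnetic field, from random data of amplitude $\eps$ that are large in critical norms. The solutions reach the kinetic time $\eps^{-2}$ up to a power of $\log(1/\eps)$, with equal viscosity and resistivity of size $\eps^2$ up to the same factor. The second goal is to use these solutions to test the kinetic equation of weak Alfv\'en turbulence. We prove that this equation gives the leading nonlinear change of the spectrum. We then prove that it fails at a higher order in the kinetic time: for some smooth axisymmetric spectra, energy reaches wave vectors that the equation keeps empty forever, in an amount larger than every power of $\eps$.

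\section{Introduction}
The incompressible Magnetohydrodynamic equations with equal viscosity and resistivity $\nu>0$ read
\begin{equation}\label{MHD}\tag{MHD}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b=(b\cdot\nabla)u+\nu\Delta b,\\
&\dv u=\dv b=0.
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $p$ the total pressure. We work in the large box $\T_L=(\R/2\pi L\Z)^3$, around the uniform field $b=e_3$. In the Els\"asser variables $z^\pm=u\pm(b-e_3)$ the system becomes
\begin{equation}\label{els}
(\partial_t\mp\partial_3-\nu\Delta)z^\pm=-\Ler\,(z^\mp\cdot\nabla)z^\pm ,
\end{equation}
where $\Ler$ is the Leray projection. Its symbol is $P_k=\mathrm{Id}-k\otimes k/|k|^2$. The fields $z^\pm$ are two families of Alfv\'en waves travelling in opposite directions.

\subsection{Existence of large solutions}
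The right-hand side of \eqref{els} vanishes when one family is absent. Luc\`a and Pe\~na \cite{LP25} used this cancellation to obtain large global solutions in $\R^3$ (see also \cite{HHW14}). They subtract the linear evolution from the solution, and observe that the source terms of the resulting system always contain the factor $u_0-b_0$. Hence only this difference has to be small. A second mechanism is available for waves that decay at infinity: in a uniform field the two families separate, and stop interacting \cite{BSS88,HXY18,JRZ26}.

In homogeneous turbulence both families are large and they never separate. Our starting point is that the cancellation above can be used in an averaged form. Since $z^+$ is acted upon only by $z^-$, it is enough that $z^-$ be small \emph{on average along the characteristics of $z^+$}, and conversely. For random waves of amplitude $\eps$, the integral of one family along a characteristic of the other has size $\eps\sqrt t$ instead of $\eps t$.

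\begin{defi}\label{def:data}
A \emph{spectrum} is a smooth function $n$, compactly supported in $\R^3\setminus\{0\}$, with values in nonnegative Hermitian $3\times3$ matrices, such that
\begin{equation}\label{sym}
n(k)k=0,\qquad n(-k)=\overline{n(k)}.
\end{equation}
Given two spectra $n_0^\pm$, the associated \emph{random data} are
\begin{equation}\label{data}
z_0^\pm(x)=\eps L^{-3/2}\sum_{k\in L^{-1}\Z^3}g_k^\pm e^{ik\cdot x}.
\end{equation}
The $g_k^\pm$ are centred circular complex Gaussian vectors with $\E\, g^\pm_k(g^\pm_k)^*=n_0^\pm(k)$. They are independent, except for the relation $g^\pm_{-k}=\overline{g^\pm_k}$.
\end{defi}

Throughout the paper $A\ge3$ is fixed, $\nu$ is small, and
\begin{equation}\label{par}
\ell:=\log(1/\nu),\qquad \nu^{-3}\le L\le\nu^{-A},\qquad \nu\le\eps\le\nu^{1/2}\ell^{-60},\qquad R:=\eps^2/\nu .
\end{equation}
Thus $\nu\le R\le\ell^{-120}$. The number $R$ is the ratio of the time $1/\nu$ to the \emph{kinetic time} $\eps^{-2}$.

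\begin{thm}[\textbf{Large solutions up to the kinetic time}]\label{thm1}
Assume \eqref{par}, with $\nu$ sufficiently small. There is an event $\cG$ of probability at least $1-e^{-\ell^2}$ on which \eqref{els} has a unique smooth solution on $[0,1/\nu]$ with data \eqref{data}, and
\[
\big\|z^\pm(t)-e^{t(\pm\partial_3+\nu\Delta)}z_0^\pm\big\|_{L^\infty}\lesssim \eps R^{1/2}\ell^{17},\qquad 0\le t\le1/\nu .
\]
\end{thm}

\begin{remark}
The data have mean square of order $\eps^2$, carried by frequencies of order one. Their typical size in $\dot B^{-1}_{\infty,\infty}$ is therefore at least of order $\eps$, whereas the small data theory requires size $\nu$. The ratio $\eps/\nu$ can be as large as $\nu^{-1/2}\ell^{-60}$. It is also the number of turnover times covered by the theorem.
\end{remark}

\subsection{The wave kinetic equation}
The theory of weak Alfv\'en turbulence goes back to Iroshnikov \cite{Ir63} and Kraichnan \cite{Kr65}. The role of the modes with $k_3=0$ was identified in \cite{SMM83,NB96}, and Galtier, Nazarenko, Newell and Pouquet \cite{GNNP00} formally derived a closed equation for the spectra. We write their closure for the whole covariance matrix, and include the viscous damping. Set
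\[
\kappa^\pm(k,q):=k\cdot n^\mp(q)k,\qquad
d^\pm(q_3):=\int_0^\infty e^{\mp2iq_3s}\,ds=\frac\pi2\delta(q_3)\mp\frac i2\,\mathrm{p.v.}\frac1{q_3},
\]
\[
M^\pm(k):=\int_{\R^3}\kappa^\pm(k,q)\,P_kP_{k-q}P_k\;d^\pm(q_3)\,dq .
\]
In the slow time $\tau=\nu t$ the equation is
\begin{equation}\label{WKE}\tag{WKE}
\begin{gathered}
\partial_\tau n^\pm+2|k|^2n^\pm=R\,\cC^\pm(n),\\
\cC^\pm(n)(k):=\pi\int_{\R^3}\kappa^\pm(k,q)\,P_kn^\pm(k-q)P_k\,\delta(q_3)\,dq-M^\pm(k)n^\pm(k)-n^\pm(k)M^\pm(k)^* .
\end{gathered}
\end{equation}
By a \emph{solution} we mean a pair of nonnegative Hermitian functions that satisfy \eqref{sym}, are continuous in $\tau$, and are Lipschitz and $O((1+|k|)^{-5})$ in $k$, locally uniformly in $\tau$. The expansion $n=n_{(0)}+Rn_{(1)}+R^2n_{(2)}+\dots$ begins with
\[
n^\pm_{(0)}(\tau)=e^{-2|k|^2\tau}n_0^\pm,\qquad
n^\pm_{(1)}(\tau)=\int_0^\tau e^{-2|k|^2(\tau-\sigma)}\,\cC^\pm\big(n_{(0)}(\sigma)\big)\,d\sigma .
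\]

Whether \eqref{WKE} follows from \eqref{MHD} has, to our knowledge, remained open. For the cubic Schr\"odinger equation, the leading kinetic term was justified on times shorter than the kinetic one by a power in \cite{BGHS21,CG25,DH21}. The full kinetic equation was then derived in \cite{DH23}, with an error that is a power of the small parameter. Ma \cite{Ma22} treated a KdV-type equation, using a small viscosity to absorb the derivative in the nonlinearity, as we do here. For water waves, long-time bounds in the turbulent regime are obtained in \cite{DIP25}. These works concern dispersive waves, while Alfv\'en waves of one family all travel with the same velocity. Physicists have also questioned \eqref{WKE} itself, because it relies on the modes with $k_3=0$, which do not oscillate \cite{Na07,BP09,SNY12}.

Let $\hat z(k)$ be the mean of $ze^{-ik\cdot x}$ over $\T_L$. For a bounded function $\varphi$ with values in Hermitian matrices, we measure the true spectrum by
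\[
\cE^\pm(\tau,\varphi):=\eps^{-2}\,\E\Big[\mathbf 1_{\cG}\sum_k\hat z^\pm(\tau/\nu,k)^*\,\varphi(k)\,\hat z^\pm(\tau/\nu,k)\Big].
\]

\begin{thm}[\textbf{Derivation of the collision term}]\label{thm2}
Under the assumptions of Theorem \ref{thm1}, for all $\tau\in[0,1]$ and all bounded Lipschitz $\varphi$,
\[
\Big|\cE^\pm(\tau,\varphi)-\int_{\R^3}\tr\big[\varphi\,\big(n^\pm_{(0)}+Rn^\pm_{(1)}\big)(\tau)\big]\,dk\Big|\lesssim R^2\ell^{60}\,\|\varphi\|_{W^{1,\infty}} .
\]
\end{thm}

By \eqref{par}, the error is at most of order $R\ell^{-60}$, so it is negligible with respect to the collision term. The agreement does not continue to all orders.

\begin{thm}[\textbf{Failure of the kinetic closure}]\label{thm3}
There are spectra $n_0^\pm$, invariant under rotations about $e_3$ and under the coordinate reflections, and an open set $\cO\subset\R^3$, with the following properties.
\begin{enumerate}
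\item[(i)] Every solution of \eqref{WKE} with data $n_0^\pm$ satisfies $\tr n^-=0$ in $\cO$ at all times. The same holds for every coefficient $n^-_{(j)}$.
\item[(ii)] For every $\tau\in(0,1]$ there is $c>0$ such that, under \eqref{par} and for $\nu$ sufficiently small,
\[
\cE^-(\tau,\mathbf 1_{\cO}\,\mathrm{Id})\ge cR^3 .
\]
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:scope}
For $\eps=\nu^{1/2}\ell^{-60}$ the discrepancy is at least $c\,\ell^{-360}$. Hence \eqref{WKE} does not approximate the spectrum with an error $O(\eps^a)$, or $O(L^{-a})$, for any $a>0$. The discrepancy is a power of the kinetic time alone, so it is not one of the corrections of higher order in $\eps$ that the formal derivation discards. We stress that $R$ tends to zero, at least logarithmically, in all our results. We prove nothing for fixed $R>0$, nor for $\nu=0$.
\end{remark}

Let us outline the proofs.
\begin{itemize}
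\item We measure each family by its square-root cancellation along the characteristics of the other, and by its H\"older continuity of order $1/2$ along its own. Product norms of this kind come from the study of one-dimensional wave maps \cite{KT98,MNT10,BLS24}. We adapt them to the spatial frequency, so that a viscosity of size $\eps^2\ell^{120}$ pays for the derivative in \eqref{els}.
\item In these norms the expansion around the linear evolution converges, with ratio $R^{1/2}$ up to logarithms. This gives Theorem \ref{thm1}, and reduces the other two theorems to the first four terms.
\item For Theorem \ref{thm3} we take $n_0^+=0$ near the plane $k_3=0$. Then \eqref{WKE} predicts that $z^-$ exchanges no energy between wave vectors. However, the fourth term of the expansion contains a quadratic interaction of $z^-$ with itself, whose coefficient has a sign.
\end{itemize}

\section{Notations and preliminaries}
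\noindent\textbf{Notations.} We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le CY$ with $C$ depending only on $A$ and $n_0^\pm$. We set $k_\perp=(k_1,k_2,0)$, $\|\cdot\|_\infty=\|\cdot\|_{L^\infty}$, and
\[
D_\pm:=\partial_t\mp\partial_3,\qquad H:=\nu(1-\Delta).
\]
On the wave $e^{i(\omega t+k\cdot x)}$, the operator $D_\pm$ acts as $i\omega^\pm$, where $\omega^\pm=\omega\mp k_3$. In particular
\begin{equation}\label{null}
\omega^--\omega^+=2k_3 .
\end{equation}

\subsection{Functional spaces}
Let $\phi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley blocks in $x$. Their symbols are $\phi(|k|)$ for $\lambda=1$, and $\phi(|k|/\lambda)-\phi(2|k|/\lambda)$ otherwise.

Let $m_*$ be the power of $2$ in $(\nu/2,\nu]$. The letters $m,m',\mu$ denote powers of $2$ in $[m_*,1]$; there are $O(\ell)$ of them. The functions
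\[
\phi_{m_*}(\omega)=\phi(\omega/m_*),\qquad \phi_m(\omega)=\phi(\omega/m)-\phi(2\omega/m)\quad(m_*<m<1),\qquad \phi_1(\omega)=1-\phi(2\omega)
\]
sum to one. Let $Q^\pm_m$ and $Q^0_m$ be the multipliers with symbols $\phi_m(\omega^\pm)$ and $\phi_m(k_3)$. All these operators commute and are uniformly bounded on $L^\infty$. For $f$ defined on $\R\times\T_L$ we write
\[
f_{\lambda,m,m'}:=\Delta_\lambda Q^+_mQ^-_{m'}f .
\]

\begin{defi}
Introduce the weights
\[
w_\lambda(m):=(m+\nu\lambda^2)^{1/2},\qquad v_\lambda(m):=\frac{(\nu\lambda^2)^{1/2}}{w_\lambda(m)}\le1 .
\]
The spaces $X^\pm$ and $Y$ consist of the bounded continuous functions on $\R\times\T_L$ with finite norms
\[
\|f\|_{X^+}=\sup_{\lambda,m,m'}\frac{\lambda^4\|f_{\lambda,m,m'}\|_\infty}{v_\lambda(m)w_\lambda(m')},\quad
\|f\|_{X^-}=\sup_{\lambda,m,m'}\frac{\lambda^4\|f_{\lambda,m,m'}\|_\infty}{w_\lambda(m)v_\lambda(m')},\quad
\|f\|_{Y}=\sup_{\lambda,m,m'}\frac{\lambda^4\|f_{\lambda,m,m'}\|_\infty}{w_\lambda(m)w_\lambda(m')} .
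\]
For functions on $\T_L$ we set $\|f\|_Z=\sup_{\lambda,\mu}\lambda^4\|\Delta_\lambda Q^0_\mu f\|_\infty/w_\lambda(\mu)$.
\end{defi}
These are Banach spaces. Since $w_\lambda\le2\lambda$, summing the blocks gives
\begin{equation}\label{sup}
\|f\|_\infty+\|\nabla f\|_\infty\lesssim\ell^2\|f\|_{X^\pm}.
\end{equation}

\subsection{Harmonic analysis inequalities}
If the spatial spectrum of $f$ lies in that of $\Delta_\lambda$, then
\begin{equation}\label{heat}
\|\Ler\dv f\|_\infty\lesssim\lambda\|f\|_\infty,\qquad
\|Hf\|_\infty\lesssim\nu\lambda^2\|f\|_\infty,\qquad
\|e^{-sH}f\|_\infty\lesssim e^{-c\nu\lambda^2s}\|f\|_\infty .
\end{equation}
These are the usual Bernstein and heat estimates \cite[Section 2.1]{BCD11}. For $\lambda=1$, the first kernel is integrable because it decays like $|x|^{-4}$, and the last bound comes from the factor $e^{-\nu s}$. The constants do not depend on $L$, since periodization does not increase the $L^1$ norm of a kernel.

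\begin{lem}\label{lem:prim}
Let $m>m_*$ and let $f$ be bounded. Then $Q^\pm_mf=D_\pm h$, where $h$ has its spectrum in that of $Q_m^\pm f$ and $\|h\|_\infty\lesssim m^{-1}\|Q^\pm_mf\|_\infty$. Moreover $\|Q^\pm_mf\|_\infty\lesssim m^{-1}\|D_\pm f\|_\infty$.
\end{lem}
\begin{proof}
The function $(1-\phi(8\omega/m))/(i\omega)$ equals $1/(i\omega)$ near the support of $\phi_m$. It is the Fourier transform of a function with $L^1$ norm $C/m$. Convolve $Q_m^\pm f$, respectively $Q_m^\pm D_\pm f$, with this function along the lines of $D_\pm$.
\end{proof}

We shall often meet three frequencies $\omega,\omega_1,\omega_2$, in the supports of $\phi_m,\phi_{m_1},\phi_{m_2}$, that satisfy $|\omega_2|\le2(|\omega|+|\omega_1|)$. This forces $m_2\lesssim m+m_1$. Indeed, that is trivial if $m_2=m_*$ or if $\max(m,m_1)=1$, and otherwise $m_2/2\le4(m+m_1)$. All the estimates of Section \ref{sec:ex} then follow from one inequality.

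\begin{lem}\label{lem:key}
If $m_2\lesssim m+m_1$, then $v_{\lambda_1}(m_1)\,w_{\lambda_2}(m_2)\lesssim w_{\max(\lambda_1,\lambda_2)}(m)$.
\end{lem}
\begin{proof}
We have $w_{\lambda_2}(m_2)\lesssim w_{\lambda_2}(m)+m_1^{1/2}$. Multiply by $v_{\lambda_1}(m_1)$, and use $v_{\lambda_1}(m_1)\le1$ and $v_{\lambda_1}(m_1)m_1^{1/2}\le(\nu\lambda_1^2)^{1/2}$.
\end{proof}

\subsection{Random Alfv\'en waves}
\begin{lem}\label{lem:rand}
Let $\|z_0\|_Z=\|z_0^+\|_Z+\|z_0^-\|_Z$. Then $\big(\E\|z_0\|_Z^{p}\big)^{1/p}\le C_0\eps\ell$ for $p=\ell^2$. Consequently the event
\[
\cG:=\{\|z_0\|_Z\le eC_0\eps\ell\}
\]
has probability at least $1-e^{-\ell^2}$.
\end{lem}
\begin{proof}
Only $O(1)$ values of $\lambda$ occur. Let $f=\Delta_\lambda Q^0_\mu z_0^\pm$. Since $\mu L\ge1$, this function has $O(\mu L^3)$ Fourier modes. So $f(x)$ is Gaussian with variance $O(\eps^2\mu)$, and $\E\|f\|_{L^p(\T_L)}^p\le(2\pi L)^3(C\eps\sqrt{p\mu})^p$. Bernstein's inequality gives $\|f\|_\infty\lesssim\|f\|_{L^p(\T_L)}$, and $\mu^{1/2}\le w_\lambda(\mu)$. Summing over the $O(\ell)$ blocks, we get
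\[
\big(\E\|z_0\|_Z^{p}\big)^{1/p}\lesssim(\ell L^3)^{1/p}\eps\sqrt p\lesssim\eps\ell .
\]
The last claim is Chebyshev's inequality.
\end{proof}

\section{Existence result}\label{sec:ex}
We first estimate the product of two waves of opposite families. Fix $\chi\in C_c^\infty(\R)$ with $\chi(\tau)=e^\tau$ on $[0,1]$, and let $\chi_\nu(t)=\chi(\nu t)$.

\begin{lem}\label{lem:prod}
We have $\|fg\|_Y\lesssim\ell^4\|f\|_{X^+}\|g\|_{X^-}$ and $\|\chi_\nu F\|_Y\lesssim\ell^4\|F\|_Y$.
\end{lem}
\begin{proof}
Normalize $\|f\|_{X^+}=\|g\|_{X^-}=1$, and put $\bar\lambda=\max(\lambda_1,\lambda_2)$. The block $(\lambda,m,m')$ of the product $f_{\lambda_1,m_1,m_1'}\,g_{\lambda_2,m_2,m_2'}$ vanishes unless
\[
\lambda\lesssim\bar\lambda,\qquad m_2\lesssim m+m_1,\qquad m_1'\lesssim m'+m_2' .
\]
In that case we apply Lemma \ref{lem:key} once in each direction, and bound the block by a constant times
\[
\frac{v_{\lambda_1}(m_1)w_{\lambda_2}(m_2)\;w_{\lambda_1}(m_1')v_{\lambda_2}(m_2')}{(\lambda_1\lambda_2)^4}
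\lesssim\frac{w_{\bar\lambda}(m)w_{\bar\lambda}(m')}{(\lambda_1\lambda_2)^4}
\lesssim\frac{(\bar\lambda/\lambda)^2}{(\lambda_1\lambda_2)^4}\,w_\lambda(m)w_\lambda(m').
\]
The sum of the last fraction over $\bar\lambda\gtrsim\lambda$ is $O(\lambda^{-4})$. The other four indices take $O(\ell^4)$ values. This proves the first bound.

For the second one, Lemma \ref{lem:prim} gives
\[
\|Q^+_{m_1}Q^-_{m_1'}\chi_\nu\|_\infty\lesssim\min(\nu/m_1,\nu/m_1')\lesssim v_1(m_1)v_1(m_1').
\]
Multiplication by $\chi_\nu$ commutes with $\Delta_\lambda$. The block $(\lambda,m,m')$ of $(Q^+_{m_1}Q^-_{m_1'}\chi_\nu)F_{\lambda,m_2,m_2'}$ vanishes unless $m_2\lesssim m+m_1$ and $m_2'\lesssim m'+m_1'$. We conclude as before, by Lemma \ref{lem:key} with $\lambda_1=1$ and $\lambda_2=\lambda$.
\end{proof}

Next we study the linear problem. For $t\in\R$ define
\[
U^\pm f(t):=e^{\pm t\partial_3}e^{-|t|H}f,\qquad
G^\pm F(t):=-\int_0^\infty e^{\pm s\partial_3}e^{-sH}\,\Ler\dv F(t-s)\,ds .
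\]

\begin{lem}\label{lem:lin}
We have
\[
\|U^\pm f\|_{X^\pm}\lesssim\ell\|f\|_Z,\qquad
\|f(0,\cdot)\|_Z\lesssim\ell^2\|f\|_{X^\pm},\qquad
\|G^\pm F\|_{X^\pm}\lesssim\nu^{-1/2}\|F\|_Y .
\]
\end{lem}
\begin{proof}
By symmetry it suffices to treat the sign $+$.

Let $g=\Delta_\lambda Q^0_\mu f$. Since $D_+U^+g=-\operatorname{sgn}(t)HU^+g$, Lemma \ref{lem:prim} and \eqref{heat} give
\[
\|Q^+_mU^+g\|_\infty\lesssim\min(1,\nu\lambda^2/m)\|g\|_\infty\lesssim\lambda^{-4}v_\lambda(m)^2w_\lambda(\mu)\|f\|_Z .
\]
By \eqref{null}, $Q^-_{m'}Q^+_mU^+g$ vanishes unless $\mu\lesssim m+m'$. In that case $v_\lambda(m)w_\lambda(\mu)\lesssim w_\lambda(m')$, by Lemma \ref{lem:key}. Summing over $\mu$ gives the first estimate.

Again by \eqref{null}, $Q^0_\mu f_{\lambda,m,m'}$ vanishes unless $m'\lesssim m+\mu$. In that case $v_\lambda(m)w_\lambda(m')\lesssim w_\lambda(\mu)$. Summing over $m$ and $m'$, and restricting to $t=0$, gives the second estimate.

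Finally let $g=F_{\lambda,m,m'}$. By \eqref{heat}, $\|G^+g\|_\infty\lesssim\lambda(\nu\lambda^2)^{-1}\|g\|_\infty$. If $m>m_*$, write $g=D_+h$ as in Lemma \ref{lem:prim}, so that
\[
e^{s\partial_3}g(t-s)=-\partial_s\big[e^{s\partial_3}h(t-s)\big].
\]
Integrating by parts in $s$ and using \eqref{heat}, we obtain $\|G^+g\|_\infty\lesssim\lambda\|h\|_\infty\lesssim\lambda m^{-1}\|g\|_\infty$. Therefore, for all $m$,
\[
\|G^+g\|_\infty\lesssim\lambda\,w_\lambda(m)^{-2}\|g\|_\infty .
\]
The third estimate follows, because $\lambda/w_\lambda(m)=\nu^{-1/2}v_\lambda(m)$.
\end{proof}

Let $\cA^\pm(f,g)$ be the solution of
\[
(D_\pm-\nu\Delta)\cA^\pm=-\Ler\,(f\cdot\nabla)g,\qquad \cA^\pm|_{t=0}=0 .
\]
The Picard terms of \eqref{els} are
\begin{equation}\label{picard}
z_1^\pm=e^{t(\pm\partial_3+\nu\Delta)}z_0^\pm,\qquad z_j^\pm=\sum_{i=1}^{j-1}\cA^\pm(z_i^\mp,z^\pm_{j-i}).
\end{equation}
The term $z_j$ is a homogeneous polynomial of degree $j$ in the Gaussian variables. In the proof below we also obtain two bounds that are needed in Section \ref{sec:kin}. With $\theta:=C_1R^{1/2}\ell^{13}$ and $C_1$ a large constant, they read
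\begin{gather}
\big(\E\|z_j^\pm(t)\|_\infty^4\big)^{1/4}\lesssim\eps\ell^4\theta^{j-1}\qquad(1\le j\le4),\label{mom}\\
\Big(\E\Big\|\mathbf 1_\cG\,z^\pm(t)-\sum_{j=1}^4z_j^\pm(t)\Big\|_\infty^2\Big)^{1/2}\lesssim\eps\ell^4\theta^4,\label{rem}
\end{gather}
for $0\le t\le1/\nu$.

\begin{proof}[Proof of Theorem \ref{thm1} and of \eqref{mom}--\eqref{rem}]
We use the convention $\dv(f\otimes g)=(f\cdot\nabla)g$ for divergence-free $f$. On $[0,1/\nu]$, the fields $y^\pm=e^{-\nu t}z^\pm$ must solve
\[
(D_\pm+H)y^\pm=-\Ler\dv(\chi_\nu\,y^\mp\otimes y^\pm).
\]
So we look for $y=(y^+,y^-)$ in $X:=X^+\times X^-$ with $y=y_1+\mathcal B(y,y)$. Here $y_1^\pm=U^\pm z_0^\pm$ and
\[
\mathcal B^\pm(y,\tilde y):=G^\pm F^\pm-U^\pm\big[(G^\pm F^\pm)(0,\cdot)\big],\qquad F^\pm:=\chi_\nu\,y^\mp\otimes\tilde y^\pm .
\]
Lemmas \ref{lem:prod} and \ref{lem:lin} give
\[
\|y_1\|_X\lesssim\ell\|z_0\|_Z,\qquad \|\mathcal B(y,\tilde y)\|_X\le K\|y\|_X\|\tilde y\|_X,\qquad K=C\nu^{-1/2}\ell^{11}.
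\]
Put $y_j=\sum_{i=1}^{j-1}\mathcal B(y_i,y_{j-i})$. There are at most $4^{j-1}$ binary trees with $j$ leaves, so $\|y_j\|_X\le(4K)^{j-1}\|y_1\|_X^j$. On $[0,1/\nu]$ we have $z_j=e^{\nu t}y_j$, and \eqref{sup} yields
\begin{equation}\label{zj}
\|z_j^\pm(t)\|_\infty\lesssim\ell^3\|z_0\|_Z\,\big(C\nu^{-1/2}\ell^{12}\|z_0\|_Z\big)^{j-1}.
\end{equation}

On $\cG$, and for $C_1$ large, this gives $\|y_j\|_X\lesssim\eps\ell^2\theta^{j-1}$ and $\|z_j^\pm(t)\|_\infty\lesssim\eps\ell^4\theta^{j-1}$. By \eqref{par}, $\theta\le1/2$ for small $\nu$. Hence $\sum_jy_j$ converges in $X$ to a fixed point. Then $z=\sum_jz_j$ is a Lipschitz mild solution of \eqref{els} with smooth data, so it is smooth and unique. Moreover $\|z^\pm-z^\pm_1\|_\infty\lesssim\eps\ell^4\theta$, which is the bound in the theorem.

Estimate \eqref{mom} follows from \eqref{zj} and Lemma \ref{lem:rand}. In \eqref{rem}, the contribution of $\cG$ is the tail of the series. By \eqref{mom} and H\"older's inequality, the contribution of the complement of $\cG$ is $O(\eps\ell^4e^{-\ell^2/4})$. This is smaller, because $\theta\ge\nu^{1/2}$.
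\end{proof}

\begin{remark}
Two features of the proof deserve attention.
\begin{enumerate}
\item The energy estimate for $z-z_1$ used in \cite{LP25} has the Gr\"onwall exponent $\nu^{-1}\int\|z_1\|_\infty^2\,dt$. Here this is at least of order $\eps^2/\nu^2$. Averaging along the characteristics replaces it by the parameter $\eps^2/\nu$.
\item The product of two elements of $X^+$ need not be bounded in $Y$ by a power of $\ell$, because neither factor oscillates along the lines of $D_+$. So it is essential that \eqref{els} contains no such product.
\end{enumerate}
\end{remark}

\section{The kinetic equation for large data}\label{sec:kin}
From now on $t=\tau/\nu$, all sums over wave vectors run over $L^{-1}\Z^3$, and $a_k^\pm:=\hat z_0^\pm(k)$. Each application of $\cA^\pm$ acts on Fourier modes by the same rule:
\begin{equation}\label{vertex}
-\Ler\big(\alpha e^{iq\cdot x}\cdot\nabla\big)\beta e^{ip\cdot x}=-i\,(\alpha\cdot k)\,P_k\beta\;e^{ik\cdot x},\qquad k=p+q,\quad\alpha\cdot q=0 .
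\end{equation}

\subsection{Derivation of the collision term}
\begin{lem}\label{lem:res}
Let $\Phi(k,q,\sigma,\sigma')$, with $\sigma,\sigma'\in[0,1]$, be supported in a fixed ball in $(k,q)$. Assume that $\Phi$ and $\partial_{\sigma'}\Phi$ are uniformly Lipschitz in $k$ and uniformly $C^{1,1}$ in $q$. Then
\[
\frac{\nu}{L^6}\sum_{k,q}\int_0^t\!\!\int_0^se^{\mp2iq_3(s-s')}\Phi(k,q,\nu s,\nu s')\,ds'\,ds
=\int_0^\tau\!\!\iint\Phi(k,q,\sigma,\sigma)\,d^\pm(q_3)\,dk\,dq\,d\sigma+O(\nu\ell),
\]
with a constant proportional to these bounds.
\end{lem}
\begin{proof}
The summand has Lipschitz constant $O(1/\nu)$ in $(k,q)$. So replacing the sum by an integral costs $O(\nu^{-2}L^{-1})=O(\nu)$. Let
\[
J(u,\sigma,\sigma')=\iint e^{\mp2iq_3u}\,\Phi\,dk\,dq .
\]
Two integrations by parts in $q_3$ give $|J|+|\partial_{\sigma'}J|\lesssim(1+u)^{-2}$. Hence
\[
\int_0^sJ(u,\nu s,\nu s-\nu u)\,du=\int_0^\infty J(u,\nu s,\nu s)\,du+O\big(\nu\ell+(1+s)^{-1}\big).
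\]
Multiply by $\nu$ and integrate over $s\in[0,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume $\|\varphi\|_{W^{1,\infty}}\le1$ and fix the sign $\pm$. Odd polynomials in centred Gaussians have mean zero. So \eqref{mom}, \eqref{rem} and Parseval's identity give
\begin{equation}\label{exp}
\cE^\pm(\tau,\varphi)=\eps^{-2}\sum_k\tr\Big[\varphi(k)\,\E\big(\hat z_1\hat z_1^*+\hat z_2\hat z_2^*+\hat z_3\hat z_1^*+\hat z_1\hat z_3^*\big)\Big]+O(\ell^8\theta^4),
\end{equation}
where $\hat z_j=\hat z_j^\pm(t,k)$. The error is $O(R^2\ell^{60})$. The first term is a Riemann sum, equal to $\int\tr[\varphi n^\pm_{(0)}]\,dk+O(1/L)$. Below, $\kappa_0^\pm(k,q)=k\cdot n_0^\mp(q)k$.

By \eqref{vertex},
\[
\hat z_2=-ie^{\pm ik_3t}\sum_q(a_q^\mp\cdot k)\,P_ka^\pm_{k-q}\int_0^te^{\mp2iq_3s}h(\nu s)\,ds,\qquad
h(\sigma)=e^{-|k|^2(\tau-\sigma)-(|k-q|^2+|q|^2)\sigma}.
\]
The two families are independent. So the second term of \eqref{exp} is $2R$ times the real part of the left-hand side of Lemma \ref{lem:res}, with
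\[
\Phi=\kappa^\pm_0(k,q)\,\tr\big[\varphi(k)P_kn_0^\pm(k-q)P_k\big]\,h(\sigma)h(\sigma').
\]
This function is real. It is Lipschitz in $k$ because $\kappa_0^\pm$ vanishes to second order at $k=0$. Since $2\operatorname{Re}d^\pm=\pi\delta$, we obtain the contribution of the first term of $\cC^\pm$ to $R\int\tr[\varphi n^\pm_{(1)}]\,dk$, up to $O(R\nu\ell)$.

We have $z_3^\pm=\cA^\pm(z_1^\mp,z_2^\pm)+\cA^\pm(z_2^\mp,z_1^\pm)$. The second summand is odd in $a^\mp$, so it is uncorrelated with $z_1^\pm$. In the first one, the two factors $a^\mp$ must be paired, with wave vectors $q$ and $-q$. By \eqref{sym}, $\E(a^\mp_q\cdot k)(a^\mp_{-q}\cdot(k-q))=\eps^2L^{-3}\kappa_0^\pm(k,q)$. So the third term of \eqref{exp} is $-R$ times the left-hand side of Lemma \ref{lem:res}, with
\[
\Phi=\kappa_0^\pm(k,q)\,\tr\big[\varphi(k)P_kP_{k-q}n_0^\pm(k)\big]\,
e^{-2|k|^2\tau-|q|^2(\sigma+\sigma')+(|k|^2-|k-q|^2)(\sigma-\sigma')} .
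\]
This function is $C^{1,1}$ in $q$, because $\kappa_0^\pm(k,q)=(k-q)\cdot n_0^\mp(q)(k-q)$ vanishes to second order where $P_{k-q}$ is singular. We obtain the contribution of $-M^\pm n^\pm$, up to $O(R\nu\ell)$. The fourth term of \eqref{exp} is the complex conjugate of the third, and gives the contribution of $-n^\pm(M^\pm)^*$.

Since $\nu\le R$, the errors $1/L$ and $R\nu\ell$ are both $O(R^2\ell^{60})$.
\end{proof}

\subsection{Construction of the initial data}
We use waves with the shear-Alfv\'en polarization:
\[
n_0^\pm(k):=N^\pm(k)\,\pol(k)\otimes\pol(k),\qquad \pol(k):=\frac{e_3\times k}{|k_\perp|}.
\]
The functions $N^\pm\ge0$ are smooth, compactly supported away from the origin, depend only on $|k_\perp|$ and $|k_3|$, and vanish to infinite order on the axis. Put
\[
q_*=3e_1,\qquad r_*=4e_3,\qquad k_*=q_*+r_*,\qquad \cO=\{|k_\perp|>2,\ |k_3|>3\}.
\]
We require that:
\begin{itemize}
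\item $N^+$ is not identically zero, and is supported in $\{1\le|k_\perp|\le2,\ 1\le|k_3|\le2\}$;
\item $N^-$ vanishes in $\cO$, and is positive at all points off the axis in a neighbourhood of $\{q_*,r_*\}$.
\end{itemize}
Note that $k_*\in\cO$. We may write
\[
a_k^\pm=i\eps L^{-3/2}N^\pm(k)^{1/2}\,\zeta_k^\pm\,\pol(k),
\]
where the $\zeta_k^\pm$ are standard complex Gaussians, independent except for $\zeta^\pm_{-k}=\overline{\zeta^\pm_k}$.

We shall need an elementary fact on time integrals. Let $E_c(s)=e^{-cs}$ with $\operatorname{Re}c\ge0$, and let $*$ denote convolution on $[0,\infty)$. We call $c$ \emph{slow} if $|c|\lesssim\nu$, and \emph{fast} if $|c|\ge1$.

\begin{lem}\label{lem:conv}
Let $c_0,c_3$ be slow, let $c$ be fast, and let $c'$ be slow or fast. On $[0,1/\nu]$,
\[
E_{c_0}*E_{c'}*E_c*E_{c_3}=c^{-1}E_{c_0}*E_{c'}*E_{c_3}+O(\nu^{-1}).
\]
The left-hand side is always $O(\nu^{-2})$, and it is $O(\nu^{-1})$ if $c'$ is fast.
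\end{lem}
\begin{proof}
The function $h=E_{c_0}*E_{c_3}$ satisfies $h(0)=0$, $|h|\lesssim\nu^{-1}$, $|h'|\lesssim1$ and $|h''|\lesssim\nu$. Two integrations by parts give $E_c*h=h/c+O(1)$. Convolving with $E_{c'}$, which is bounded by one, gives the formula and the first bound. If $c'$ is fast, then in the same way $E_{c'}*h=h/c'+O(1)=O(\nu^{-1})$.
\end{proof}

\subsection{Proof of the failure of the closure}
\begin{proof}[Proof of Theorem \ref{thm3}]
We start with (i). The principal value terms drop out of the trace, since $\tr[P_kP_{k-q}P_kn^\pm(k)]$ is real. Therefore
\begin{equation}\label{trace}
\tr\cC^\pm(n)(k)=\pi\int\kappa^\pm(k,q)\Big(\tr\big[P_kn^\pm(k-q)\big]-\tr\big[P_{k-q}n^\pm(k)\big]\Big)\delta(q_3)\,dq .
\end{equation}
By \eqref{sym}, $\kappa^\pm(k+q,q)=\kappa^\pm(k,q)=\kappa^\pm(k,-q)$. Changing $k$ to $k+q$ and then $q$ to $-q$ in the first term, we see that \eqref{trace} has integral zero on each plane $k_3=\mathrm{const}$. So $\int\tr n^+(\tau,k_1,k_2,0)\,dk_1dk_2$ is nonincreasing. It is zero initially, hence $n^+$ vanishes on the plane $k_3=0$ at all times. Then \eqref{trace} gives $\tr\cC^-(n)=0$, and
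\[
\tr n^-(\tau,k)=e^{-2|k|^2\tau}N^-(k),
\]
which is zero in $\cO$.

For the coefficients, note that the equation for $n^+$ on the plane $k_3=0$ is linear and homogeneous in the values of $n^+$ on that plane. By induction every $n^+_{(j)}$ vanishes there. So \eqref{trace} gives $\tr n^-_{(j)}=0$ for $j\ge1$.

\medskip
We turn to (ii). Let $\delta>0$ be a small number, to be fixed independently of $\nu$. Consider the sets of lattice points
\[
\mathcal Q=\{q:\ |q_\perp-q_*|\le\delta,\ |q_3|\le\delta\nu\},\qquad
\mathcal R=\{r:\ |r-r_*+\delta e_2|\le\delta^2\}.
\]
For $q\in\mathcal Q$ and $r\in\mathcal R$ we have $k:=q+r\in\cO$, and
\[
\pol(q)=e_2+O(\delta),\qquad \pol(r)=e_1+O(\delta).
\]
There is $c_\delta>0$ such that $N^-\ge c_\delta$ on both sets, $\#\mathcal Q\ge c_\delta\nu L^3$ and $\#\mathcal R\ge c_\delta L^3$.

Let $Z=z^-_1+\dots+z_4^-$, evaluated at time $t$. The products $\zeta^-_q\zeta^-_r$ are orthonormal. So Bessel's inequality gives
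\begin{equation}\label{bessel}
\E\sum_{k\in\cO}|\hat Z(k)|^2\ge\sum_{q\in\mathcal Q,\,r\in\mathcal R}|\gamma(q,r)|^2,\qquad
\gamma(q,r):=\E\big[e_2\cdot\hat Z(q+r)\;\overline{\zeta^-_q\zeta^-_r}\big].
\end{equation}
Only the terms of $Z$ that are even both in $a^+$ and in $a^-$ contribute to $\gamma$. By \eqref{picard} there are exactly three of them:
\begin{align*}
T_1&=\cA^-\big(z_1^+,\ \cA^-(\cA^+(z_1^-,z_1^+),z_1^-)\big),\\
T_2&=\cA^-\big(\cA^+(z_1^-,z_1^+),\ \cA^-(z_1^+,z_1^-)\big),\\
T_3&=\cA^-\big(\cA^+(\cA^-(z_1^+,z_1^-),z_1^+),\ z_1^-\big).
\end{align*}
In each term the two factors $z_1^+$ must be paired, with wave vectors $p$ and $-p$. The two factors $z_1^-$ must carry the wave vectors $q$ and $r$, in one of the two orders. Hence
\begin{equation}\label{gamma}
|\gamma(q,r)|=\eps^4L^{-3}\big(N^-(q)N^-(r)\big)^{1/2}\,\big|\cK(q,r)+\cK(r,q)\big| ,
\end{equation}
\[
\cK(q,r):=(-i)^3L^{-3}\sum_pN^+(p)\sum_{j=1}^3V_jI_j .
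\]
In $\cK(q,r)$, the vector $q$ belongs to the left factor $z_1^-$ in the formulas for $T_j$, and $r$ to the right one. The $V_j$ are the vector factors and the $I_j$ are the time integrals, which we now compute.

Write $\alpha=\pol(p)$, $\beta=\pol(q)$ and $\beta'=\pol(r)$. Applying \eqref{vertex} three times, we find
\begin{align*}
V_1&=(\beta\cdot p)\,(P_{p+q}\alpha\cdot r)\,(\alpha\cdot k)\;e_2\cdot P_kP_{k+p}\beta',\\
V_2&=(\beta\cdot p)\,(\alpha\cdot r)\,(P_{p+q}\alpha\cdot k)\;e_2\cdot P_kP_{r-p}\beta',\\
V_3&=(\alpha\cdot q)\,(P_{p+q}\beta\cdot q)\,(P_q\alpha\cdot r)\;e_2\cdot P_k\beta' .
\end{align*}
These are bounded, also when $q$ and $r$ are exchanged. The wave vectors in the projections stay away from zero. So, up to $O(\delta)$, we may evaluate the $V_j$ at $(q,r,\beta,\beta')=(q_*,r_*,e_2,e_1)$. At that point $\alpha\cdot r=P_q\alpha\cdot r=0$, because $\alpha$ and $q_*$ are horizontal and $r_*$ is vertical. Moreover
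\[
\alpha\cdot k=\alpha\cdot q=-\frac{3p_2}{|p_\perp|},\qquad
P_{p+q}\alpha\cdot r=-\frac{4p_3\,(\alpha\cdot q)}{|p+q|^2},\qquad
e_2\cdot P_kP_{k+p}e_1=-\frac{p_2(3+p_1)}{|p+k|^2}.
\]
We conclude that
\begin{equation}\label{V}
V_1=2p_3W(p)+O(\delta),\qquad V_2,V_3=O(\delta),\qquad
W(p):=\frac{18\,p_2^4\,(3+p_1)}{|p_\perp|^2\,|p+q_*|^2\,|p+k_*|^2}.
\end{equation}
On the support of $N^+$ we have $3+p_1\ge1$. So $W\ge0$ there, and $W>0$ where $p_2\neq0$.

To compute $I_j$, order the three Duhamel times. There is one possible order in $T_1$ and in $T_3$, and there are two in $T_2$. Between consecutive times, all the waves present evolve freely. After removing the common phase $e^{-ik_3t}$, each order therefore contributes
\[
(E_{c_0}*E_{c_1}*E_{c_2}*E_{c_3})(t),\qquad c_i=\nu\rho_i+\mathrm i\,\omega_i .
\]
Here $\rho_i$ is the sum of the squared wave numbers of the waves present in the $i$-th interval. The frequency $\omega_i$ is the sum of the third components of the $-$ waves, minus that of the $+$ waves, minus $k_3$. This gives $\omega_0=\omega_3=0$ and the following values:
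\[
\begin{array}{c|cccc}
 & T_1 & T_2\ \text{(first order)} & T_2\ \text{(second order)} & T_3\\ \hline
\omega_1 & -2q_3 & -2q_3 & -2p_3 & 2p_3\\
\omega_2 & 2p_3 & -2(p_3+q_3) & -2(p_3+q_3) & -2q_3
\end{array}
\]

In $\cK(r,q)$, the number $q_3$ in this table is replaced by $r_3=4+O(\delta^2)$. Since $1\le|p_3|\le2$, both $c_1$ and $c_2$ are then fast in all cases. Lemma \ref{lem:conv} gives $\cK(r,q)=O(\nu^{-1})$.

In $\cK(q,r)$ we have $|q_3|\le\delta\nu$. So each of $c_1,c_2$ is slow or fast, and at least one is fast. Lemma \ref{lem:conv} gives $I_j=O(\nu^{-2})$ for all $j$, and
\[
I_1=c_2^{-1}(E_{c_0}*E_{c_1}*E_{c_3})(t)+O(\nu^{-1})=\frac{\nu^{-2}}{2ip_3}\big(h_p+O(\delta+\nu)\big).
\]
Here $h_p=(E_{\rho_0}*E_{\rho_1}*E_{\rho_3})(\tau)$, with the $\rho_i$ of $T_1$ evaluated at $(q_*,r_*)$. It is positive and Lipschitz in $p$. Combining this with \eqref{V}, and using $(-i)^3/i=1$, we arrive at
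\[
\cK(q,r)+\cK(r,q)=\nu^{-2}\big(\Gamma+O(\delta+\nu)\big),\qquad
\Gamma:=\int_{\R^3}N^+(p)\,W(p)\,h_p\,dp>0 .
\]
The implicit constant does not depend on $\delta$. We fix $\delta$ so that the error is at most $\Gamma/2$ for all small $\nu$.

By \eqref{bessel} and \eqref{gamma}, there is now $c'>0$ such that
\[
\E\sum_{k\in\cO}|\hat Z(k)|^2\ge c'\,(\nu L^3)\,L^3\,\big(\eps^4L^{-3}\nu^{-2}\big)^2=c'\eps^2R^3 .
\]
Finally, \eqref{rem} and the triangle inequality give
\[
\cE^-(\tau,\mathbf 1_\cO\,\mathrm{Id})^{1/2}\ge\sqrt{c'}\,R^{3/2}-C\ell^4\theta^4\ge R^{3/2}\big(\sqrt{c'}-C'R^{1/2}\ell^{56}\big).
\]
Since $R^{1/2}\ell^{56}\le\ell^{-4}$ by \eqref{par}, the proof is complete.
\end{proof}

\begin{remark}
We close with an interpretation, which is not used in the proofs, and with what remains open.
\begin{itemize}
\item The term $T_1$ can be read as follows. The modes of $z^-$ with $|q_3|\lesssim\nu$ deform all the $z^+$ waves that they meet in the same way. The local covariance of $z^+$ then becomes inhomogeneous, and so does the frequency shift that $z^+$ induces on $z^-$. An inhomogeneous shift scatters waves. Equation \eqref{WKE} retains only the mean shift, in its principal value terms. This supports the doubts about the modes with $k_3=0$ raised in \cite{Na07,SNY12}.
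\item We have not decided whether \eqref{WKE} is correct at order $R^2$, and we have not identified the limiting dynamics for fixed $R$. Our example also leaves out the strongly anisotropic limit, in which $|k_3|\ll|k_\perp|$ for all waves.
\end{itemize}
\end{remark}

\begin{thebibliography}{GNNP00}\small
\bibitem[BCD11]{BCD11} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem[BGHS21]{BGHS21} T. Buckmaster, P. Germain, Z. Hani, J. Shatah, Onset of the wave turbulence description of the longtime behavior of the nonlinear Schr\"odinger equation, \emph{Invent. Math.} 225 (2021).
\bibitem[BLS24]{BLS24} B. Bringmann, J. L\"uhrmann, G. Staffilani, The wave maps equation and Brownian paths, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem[BP09]{BP09} S. Boldyrev, J. C. Perez, Spectrum of weak magnetohydrodynamic turbulence, \emph{Phys. Rev. Lett.} 103 (2009).
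\bibitem[BSS88]{BSS88} C. Bardos, C. Sulem, P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, \emph{Trans. Amer. Math. Soc.} 305 (1988).
\bibitem[CG25]{CG25} C. Collot, P. Germain, On the derivation of the homogeneous kinetic wave equation, \emph{Comm. Pure Appl. Math.} 78 (2025).
\bibitem[DH21]{DH21} Y. Deng, Z. Hani, On the derivation of the wave kinetic equation for NLS, \emph{Forum Math. Pi} 9 (2021).
\bibitem[DH23]{DH23} Y. Deng, Z. Hani, Full derivation of the wave kinetic equation, \emph{Invent. Math.} 233 (2023).
\bibitem[DIP25]{DIP25} Y. Deng, A. Ionescu, F. Pusateri, On the wave turbulence theory of 2D gravity waves, I: deterministic energy estimates, \emph{Comm. Pure Appl. Math.} 78 (2025).
\bibitem[GNNP00]{GNNP00} S. Galtier, S. Nazarenko, A. Newell, A. Pouquet, A weak turbulence theory for incompressible magnetohydrodynamics, \emph{J. Plasma Phys.} 63 (2000).
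\bibitem[HHW14]{HHW14} C. He, X. Huang, Y. Wang, On some new global existence results for 3D magnetohydrodynamic equations, \emph{Nonlinearity} 27 (2014).
\bibitem[HXY18]{HXY18} L.-B. He, L. Xu, P. Yu, On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves, \emph{Ann. PDE} 4 (2018).
\bibitem[Ir63]{Ir63} P. S. Iroshnikov, Turbulence of a conducting fluid in a strong magnetic field, \emph{Astron. Zh.} 40 (1963).
\bibitem[JRZ26]{JRZ26} F. Jiang, X. Ren, Y. Zhou, On global-in-time solutions of incompressible MHD equations with small Alfv\'en numbers, arXiv:2604.23735.
\bibitem[Kr65]{Kr65} R. H. Kraichnan, Inertial-range spectrum of hydromagnetic turbulence, \emph{Phys. Fluids} 8 (1965).
\bibitem[KT98]{KT98} M. Keel, T. Tao, Local and global well-posedness of wave maps on $\R^{1+1}$ for rough data, \emph{Int. Math. Res. Not.} (1998).
\bibitem[LP25]{LP25} R. Luc\`a, C. Pe\~na, On the topology of the magnetic lines of large solutions to the Magnetohydrodynamic equations in $\R^3$, arXiv preprint (2025).
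\bibitem[Ma22]{Ma22} X. Ma, Almost sharp wave kinetic theory of multidimensional KdV type equations with $d\ge3$, arXiv preprint (2022).
\bibitem[MNT10]{MNT10} S. Machihara, K. Nakanishi, K. Tsugawa, Well-posedness for nonlinear Dirac equations in one dimension, \emph{Kyoto J. Math.} 50 (2010).
\bibitem[Na07]{Na07} S. Nazarenko, 2D enslaving of MHD turbulence, \emph{New J. Phys.} 9 (2007).
\bibitem[NB96]{NB96} C. S. Ng, A. Bhattacharjee, Interaction of shear-Alfv\'en wave packets: implication for weak magnetohydrodynamic turbulence in astrophysical plasmas, \emph{Astrophys. J.} 465 (1996).
\bibitem[SMM83]{SMM83} J. V. Shebalin, W. H. Matthaeus, D. Montgomery, Anisotropy in MHD turbulence due to a mean magnetic field, \emph{J. Plasma Phys.} 29 (1983).
\bibitem[SNY12]{SNY12} A. A. Schekochihin, S. V. Nazarenko, T. A. Yousef, Weak Alfv\'en-wave turbulence revisited, \emph{Phys. Rev. E} 85 (2012).
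\end{thebibliography}

\end{document}
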